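\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Canonical Theory of 2+1 Gravity with Dust:\\[2mm]
Exact Quantum Solutions without Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

Gravity in 2+1 dimensions can be quantized as a Chern--Simons theory \cite{witten}, but its Wheeler--DeWitt equation in metric variables has proved much harder \cite{carlip}. Kenmoku, Matsuyama, Sato and Uchida \cite{kmsu} solved it for rotating, circularly symmetric metrics. Their wave function is built from integrals of local densities, as in two-dimensional dilaton gravity \cite{dilaton}. Circularly symmetric dust was added later \cite{vaz,hz}. Without symmetry there are lattice solutions \cite{htw} and formal functional integrals \cite{freidel}. For gravity with dust there is a gradient expansion of the Hamilton--Jacobi functional, developed in 3+1 dimensions \cite{pss}. The work closest to our method is that of Husain, Rahmati and Ziprick \cite{hrz}. They observed that 2+1 gravity with dust is ultralocal in the gauge where the dust time is constant on each slice, and they solved the linearized classical theory.

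In this report we remove the symmetry assumption of \cite{kmsu}, using dust as a reference system. We solve the point-split quantum constraints in closed form for arbitrary spatial metrics and arbitrary slices, for every genus and every cosmological constant. The key is an explicit transformation that removes all spatial derivatives, including the curvature, from the Wheeler--DeWitt equation. It gives bounded solutions on the whole configuration space, and it solves the initial value problem for polynomial data by a finite sum. The circular vacuum wave functions are restrictions of solutions of the unreduced constraints. We also prove that some extra field is necessary: without symmetry, pure gravity has no nonzero solution built from finitely many local integrals.

\section{Canonical formalism}

Let $\Sigma$ be a closed oriented surface with metric $q_{ab}$, scalar curvature $\cR$ and conjugate momentum $\pi^{ab}$. We set $16\pi G=\hbar=1$. Integrals are over $\Sigma$, and $\epsilon_{ab}$ is the alternating symbol. With cosmological constant $\lambda$, the gravitational parts of the ADM constraints are
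\begin{equation}
H^G=\sqrt q\,(-2\det\pi-\cR+2\lambda),\qquad
H^G_a=-2q_{ac}\nabla_b\pi^{bc},
\label{HG}
\end{equation}
where $\det\pi=\frac12\epsilon_{ac}\epsilon_{bd}\pi^{ab}\pi^{cd}$.

The Gaussian reference fluid of Kucha\v r and Torre \cite{kt} is described by its proper time $T$ and two comoving coordinates $z^k$, which define an orientation preserving diffeomorphism of $\Sigma$. Their momenta are $P$ and $P_k$. We write
\[
T_a=\nabla_aT,\qquad T_{ab}=\nabla_a\nabla_bT,\qquad X=T^aT_a,\qquad W=\sqrt{1+X}.
\]
The constraints are
\begin{equation}
H=H^G+WP+W^{-1}T^a\partial_az^k\,P_k,\qquad
H_a=H_a^G+T_aP+\partial_az^k\,P_k .
\label{constraints}
\end{equation}
Omitting $z^k$ and $P_k$ gives ordinary irrotational dust \cite{pss,hz}. The fluid has three local degrees of freedom and irrotational dust has one. In both models $H$ can be replaced by the same combination,
\begin{equation}
\cH:=WH-T^aH_a=P+W\sqrt q\,(-2\det\pi-\cR+2\lambda)+2T_a\nabla_b\pi^{ab}.
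\label{cH}
\end{equation}

Products of functional derivatives at one point need a definition \cite{tw}. We put the momenta on the right, let them act at distinct points, and then bring the points together. This is the point-split form of DeWitt's rule $\delta(0)=0$ \cite{dewitt}.

To make it precise, denote the fields collectively by $\varphi$ and their momenta by $\pi$. A functional is {\it local} if it is the integral of a smooth function of $x$, $\varphi$ and finitely many derivatives of $\varphi$. It is {\it multilocal} if
\begin{equation}
\Psi=f(I_1,\dots,I_n),
\label{multi}
\end{equation}
with $I_k$ real and local and $f$ smooth and complex valued. (The term is used in \cite{fr} for polynomial $f$.) The wave functions of \cite{kmsu} have this form. For $x\ne y$,
\[
\frac{\delta^2\Psi}{\delta\varphi(x)\delta\varphi(y)}
=\sum_{k,l}\partial_k\partial_lf\,
\frac{\delta I_k}{\delta\varphi(x)}\frac{\delta I_l}{\delta\varphi(y)} .
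\]
This extends smoothly to $x=y$, and the same is true of higher derivatives. So each local phase space functional $U$ that is polynomial in the momenta and their derivatives defines an operator $\hat U$. It maps multilocal functionals to multilocal functionals, and it does not depend on how $\Psi$ is written.

We shall need the commutator of two such operators. For a complex local functional $S$, let $U(S)$ be the local functional obtained by putting $\pi=\delta S/\delta\varphi$ in $U$. Then
\begin{equation}
\hat Ue^{iS}=U(S)e^{iS}.
\label{exp}
\end{equation}
Replace $S$ by $S+\varepsilon V(S)$ and differentiate at $\varepsilon=0$. This gives
\[
\hat U\hat Ve^{iS}=\Big[U(S)V(S)
-i\int\frac{\delta U}{\delta\pi}\frac{\delta V}{\delta\varphi}
-iS''\Big(\frac{\delta U}{\delta\pi},\frac{\delta V}{\delta\pi}\Big)\Big]e^{iS},
\]
where $S''$ is the second variation. Since $S''$ is symmetric,
\begin{equation}
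[\hat U,\hat V]=i\,\widehat{\{U,V\}}
\label{comm}
\end{equation}
on $e^{iS}$. On a general state (\ref{multi}), the difference of the two sides is a finite sum $\sum_\alpha J_\alpha\,\partial^\alpha f$ with $J_\alpha$ independent of $f$. It vanishes for every $f=e^{ik\cdot I}$, so all $J_\alpha$ vanish. Hence (\ref{comm}) holds on all multilocal functionals, and the constraints close on them without anomaly.

\section{Quantum solutions}

The constraints $\hat H_a\Psi=0$ hold if $\Psi$ is invariant under diffeomorphisms of $\Sigma$. For the Gaussian fluid, any functional $\Psi[q,T]$ becomes invariant when we evaluate it on the fields written in the coordinates $z^k$. The density $\cH$ contains no $P_k$ and keeps its form in these coordinates. So it is enough to solve
\begin{equation}
\hat\cH(x)\,\Psi[q,T]=0 .
\label{wdw}
\end{equation}
Every solution satisfies all the constraints of the Gaussian fluid. If $\Psi[q,T]$ is itself invariant, it also satisfies all the constraints of irrotational dust.

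\bigskip\noindent
{\bf Step 1: Removal of the spatial derivatives}

\smallskip\noindent
We introduce a new metric and a local phase,
\begin{gather}
h_{ab}=q_{ab}+T_aT_b,\qquad \sqrt h=W\sqrt q,
\label{h}\\
B=\int\sqrt q\,\big[\,T\cR+g(X)\,\Delta T\,\big],\qquad
g(X)=-2\ln\frac{1+W}{2}.
\label{B}
\end{gather}
The slice is then the graph $t=T(x)$ in the static metric $-dt^2+h$. Filling in a surface by means of a distance function is a device known from the rigidity theory of convex surfaces \cite{izm}.

In this step indices and covariant derivatives refer to $q$. Put $Y^{ab}=T^{ab}-q^{ab}\Delta T$ and $D=\det(T^a{}_b)$. In two dimensions
\begin{gather}
T_{ac}Y^{cb}=-D\,\delta_a^b,\qquad \nabla_aY^{ab}=\tfrac12\cR\,T^b,
\label{id1}\\
2T^{(a}T^{b)c}T_c-q^{ab}T^cT^dT_{cd}-T^aT^b\Delta T=X\,Y^{ab}.
\label{id2}
\end{gather}
The first identity is the Cayley--Hamilton theorem and the second is the Ricci identity. For (\ref{id2}), take an orthonormal frame with $T_2=0$. The components $11$, $22$, $12$ of both sides are then $-XT_{22}$, $-XT_{11}$, $XT_{12}$. We also have
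\begin{equation}
Xg'=W^{-1}-1,\qquad (Xg')'=-\tfrac12W^{-3},\qquad
(\nabla_aX)\,Y^{ab}T_b=-2DX .
\label{id3}
\end{equation}

Vary $q_{ab}$ in (\ref{B}). The first term gives $\sqrt q\,Y^{ab}$, because the Einstein tensor vanishes. The second gives $\sqrt q\,g'$ times the left side of (\ref{id2}). Therefore
\begin{equation}
b^{ab}:=\frac{\delta B}{\delta q_{ab}}=\frac{\sqrt q}{W}\,Y^{ab},\qquad
\epsilon_{ac}\epsilon_{bd}\,b^{cd}=-\frac{T_{ab}}{W\sqrt q},\qquad
\det b=\frac D{W^2}.
\label{b}
\end{equation}
From (\ref{id1}) and (\ref{id3}) we further obtain
\begin{align}
\frac{\delta B}{\delta T}&=\sqrt q\,\big[\cR+2\nabla_a(g'Y^{ab}T_b)\big]
=\sqrt q\,\Big(\frac{\cR}{W}+\frac{2D}{W^3}\Big),
\label{BT}\\
2T_a\nabla_bb^{ab}&=X\sqrt q\,\Big(\frac{\cR}{W}+\frac{2D}{W^3}\Big).
\label{divb}
\end{align}

Now write $\Psi[q,T]=e^{iB}\psi[h,T]$. If $p^{ab}$ and $\tilde P$ are the momenta conjugate to $h_{ab}$ and $T$ in $\psi$, then
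\begin{equation}
\pi^{ab}=b^{ab}+p^{ab},\qquad
P=\frac{\delta B}{\delta T}+\tilde P-2\nabla_a(T_b\,p^{ab}).
\label{subst}
\end{equation}
We insert this in (\ref{cH}). By (\ref{b})--(\ref{divb}) and $1+X=W^2$, the terms containing neither momenta nor $\lambda$ are
\[
\sqrt q\,\Big[W^2\Big(\frac{\cR}{W}+\frac{2D}{W^3}\Big)-\frac{2D}{W}-W\cR\Big]=0 .
\]
The terms linear in $p^{ab}$ are
\[
-2\nabla_a(T_b\,p^{ab})+2T_{ab}\,p^{ab}+2T_a\nabla_b\,p^{ab}=0 .
\]
What remains is
\begin{equation}
\cH=\tilde P+2\sqrt h\,(\lambda-\det p).
\label{classical}
\end{equation}
The same calculation holds for the operators. Indeed $\delta b^{ab}(y)/\delta q_{cd}(x)=0$ for $x\neq y$, so (\ref{subst}) may be used inside the point-split product.

{\it Thus a multilocal $\Psi=e^{iB}\psi[h,T]$ solves the Wheeler--DeWitt equation (\ref{wdw}) if and only if}
\begin{equation}
i\frac{\delta\psi}{\delta T(x)}=2\sqrt h\,(\lambda-\det\hat p)(x)\,\psi,\qquad
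\hat p^{ab}=-i\frac{\delta}{\delta h_{ab}} .
\label{ultra}
\end{equation}
This equation contains no spatial derivative, although $T(x)$ is arbitrary.

At $T=0$ we have $h=q$ and $\psi=\Psi$, and we call $\Psi[q,0]$ the initial value. Let $\hat K[N]=2\int N\sqrt h\,(\lambda-\det\hat p)$. By (\ref{comm}) it commutes with $\int N\,\delta/\delta T$, so a solution obeys
\[
\frac{d^k}{dt^k}\psi[h,tN]\Big|_{t=0}=(-i\hat K[N])^k\,\psi[h,0].
\]
If $h-dN\otimes dN$ is positive, so is $h-t^2dN\otimes dN$ for $0\le t\le1$. {\it Hence the initial value determines the solution among multilocal functionals for which $\psi[h,tN]$ is real analytic in $t\in[0,1]$.} The solutions in Steps 2 and 3 have this property.

\bigskip\noindent
{\bf Step 2: Gaussian solutions}

\smallskip\noindent
We try
\begin{equation}
\psi=\exp i\int\big(a^{ab}h_{ab}+c\sqrt h\,\big),
\label{ansatz}
\end{equation}
where the symmetric tensor density $a^{ab}$ and the scalar $c$ are complex functions of $x$ and $T(x)$. This functional is Gaussian in the zweibein of $h$. Its momentum is $p^{ab}=a^{ab}+\frac12c\sqrt h\,h^{ab}$, where $h^{ab}$ is the inverse of $h_{ab}$. It follows that
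\[
2\sqrt h\det p=c\,a^{ab}h_{ab}+\big(2\det a+\tfrac12c^2\big)\sqrt h .
\]
By (\ref{exp}), Eq.~(\ref{ultra}) becomes the pair of ordinary differential equations
\begin{equation}
\dot a^{ab}=c\,a^{ab},\qquad \dot c=2\det a+\tfrac12c^2-2\lambda,
\label{riccati}
\end{equation}
where a dot means $\partial/\partial T$.

Let the initial values be $A^{ab}$ and $c_0$, and define
\begin{equation}
\kappa=\cosh(\sqrt\lambda\,T),\qquad
\sigma=\frac{\sinh(\sqrt\lambda\,T)}{\sqrt\lambda},\qquad
u=\kappa-\tfrac12c_0\sigma,
\label{u}
\end{equation}
with $\sigma=T$ if $\lambda=0$. The functions $\kappa$ and $\sigma$ are real for every real $\lambda$, and $\kappa^2-\lambda\sigma^2=1$. The solution of (\ref{riccati}) is
\begin{equation}
a^{ab}=\frac{A^{ab}}{\Omega},\qquad c=-\frac{\dot\Omega}{\Omega},\qquad
\Omega=u^2-\sigma^2\det A .
\label{sol}
\end{equation}
The first equation of (\ref{riccati}) is immediate. For the second, write $\Omega=u_+u_-$ with $u_\pm=u\pm\sigma\sqrt{\det A}$. Since $\ddot u_\pm=\lambda u_\pm$, their Wronskian is constant, and
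\[
2\Omega^2\big(\dot c-\tfrac12c^2+2\lambda\big)
=\dot\Omega^2-2\Omega\ddot\Omega+4\lambda\Omega^2
=(\dot u_+u_--u_+\dot u_-)^2=4\det A .
\]

Real data may reach a caustic $\Omega=0$. We show that this never happens if $c_0=0$ and $\im A^{ab}$ is positive definite. At a given point choose coordinates in which $A={\rm diag}(\alpha_1,\alpha_2)$, with $y_k=\im\alpha_k>0$. Then $\Omega=\kappa^2-\sigma^2\alpha_1\alpha_2$, and
\begin{align*}
\mu_1&:=\im(\alpha_1\bar\Omega)=\kappa^2y_1+\sigma^2|\alpha_1|^2y_2,\\
\mu_2&:=\im(\alpha_2\bar\Omega)=\kappa^2y_2+\sigma^2|\alpha_2|^2y_1,\\
\mu_0&:=\im(-\dot\Omega\bar\Omega)=2\kappa\sigma\im(\alpha_1\alpha_2).
\end{align*}
Since $\kappa$ and $\sigma$ have no common zero, $\mu_1>0$, and so $\Omega\ne0$. The Cauchy--Schwarz inequality gives
\[
2\sqrt{\mu_1\mu_2}\ \ge\ 2|\kappa\sigma|\,\big(|\alpha_2|y_1+|\alpha_1|y_2\big)\ \ge\ |\mu_0| .
\]
Together with $\sqrt h\le\sqrt{h_{11}h_{22}}$, this yields
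\[
|\Omega|^2\im\big(a^{ab}h_{ab}+c\sqrt h\big)=\mu_1h_{11}+\mu_2h_{22}+\mu_0\sqrt h\ \ge\ 0 .
\]

{\it Thus each smooth $A^{ab}(x)$ with $\im A>0$ gives a solution $\Psi_A$ of (\ref{wdw}) that is smooth for all $q$ and $T$ and satisfies $|\Psi_A|\le1$.}

The initial values $\exp i\int A^{ab}q_{ab}$ span an algebra that is closed under conjugation, separates metrics and vanishes nowhere. By the Stone--Weierstrass theorem, this algebra is dense in the continuous functions on any compact set of metrics.

The Gaussian solutions are also insensitive to the rule $\delta(0)=0$. Suppose the contact term in (\ref{ultra}) is kept, with $\delta(0)$ replaced by a finite density $\rho(x)$. Since $\det(\partial/\partial h)\sqrt h=1/(2\sqrt h)$, the right side gains the term $i\rho c\,\psi$. This only multiplies $\psi$ by $\exp(-\int\rho\ln\Omega)$, which does not depend on $h$.

\bigskip\noindent
{\bf Step 3: Polynomial initial values}

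\smallskip\noindent
The functionals $\Psi_A$ use the coordinates $z^k$. To obtain states of irrotational dust as well, we take $A=0$ and $c_0$ constant. Then (\ref{ansatz}) becomes the invariant functional
\[
\psi_0=\exp\Big(-2i\int\frac{\dot u}{u}\sqrt h\Big).
\]
Inserting $\psi=\psi_0\cF$ in (\ref{ultra}) gives
\[
\frac{\delta\cF}{\delta T}+\frac{2\dot u}{u}\,h_{ab}\frac{\delta\cF}{\delta h_{ab}}
=2i\sqrt h\,\det\hat p\;\cF .
\]
We change variables to $\gamma_{ab}=h_{ab}/u^2$ and $\tau=\sigma/u$, so that $\dot\tau=u^{-2}$. Such a rescaling of the metric is used in \cite{pss}, and the change of time is the one relating an oscillator to a free particle \cite{niederer}. The equation becomes
\begin{equation}
\frac{\delta\cF}{\delta T(x)}\Big|_\gamma=i\dot\tau\,\hat L(x)\,\cF,\qquad
\hat L(x)=2\sqrt\gamma\,\det\Big(-i\frac{\delta}{\delta\gamma(x)}\Big).
\label{free}
\end{equation}

Put $\hat L[N]=\int N\hat L$. The classical density $L$ contains no derivatives, so $\{L[N],L[M]\}=0$. By (\ref{comm}) the operators $\hat L[N]$ commute.

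Let $\cF_0[\gamma]$ be a polynomial of degree $n\ge1$ in local functionals. The operator $\hat L[N]$ annihilates constants and single local functionals. In a product it joins two factors into one, summing over all pairs, according to
\[
\hat L[N](I_1I_2)=-2\int N\sqrt\gamma\;\epsilon_{ac}\epsilon_{bd}\,
\frac{\delta I_1}{\delta\gamma_{ab}}\frac{\delta I_2}{\delta\gamma_{cd}} .
\]
It therefore lowers the degree, and any product of $n$ such operators annihilates $\cF_0$. Hence (\ref{free}) is solved by the finite sum
\begin{equation}
\cF=e^{i\hat L[\tau]}\cF_0=\sum_{k=0}^{n-1}\frac{i^k}{k!}\,\hat L[\tau]^k\cF_0 .
\label{finite}
\end{equation}

For real $c_0$ this is valid while $T(x)$ stays in the interval around $0$ on which $u>0$. For $\im c_0\ne0$ the function $u$ has no real zero, but $\gamma$ is complex. In that case we take the densities in $\cF_0$ to be polynomial in $\gamma_{ab}$, its derivatives and $1/\sqrt\gamma$. This class contains all polynomials in the curvature and its covariant derivatives, and $\hat L[N]$ preserves it. A functional in the class, evaluated on $e^{\omega}h$, is entire in the function $\omega$. So the calculation above extends from real $\omega$ to $\omega=-2\ln u(T)$.

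{\it Thus (\ref{wdw}) is solved in finite terms for every initial value $e^{ic_0\int\sqrt q}\,\cF_0[q]$ of these kinds. If $\im c_0\ne0$, the solution is smooth for all $q$ and $T$. If $\cF_0$ is diffeomorphism invariant, the solution satisfies all the constraints of irrotational dust.} The last statement holds because $B$, $\psi_0$ and $\hat L$ are built covariantly from $q$ and $T$.

\bigskip\noindent
{\bf Step 4: Extension of the circular vacuum solutions}

\smallskip\noindent
Let the comoving coordinates be $(r,\phi)$, on a torus or on an annulus with variations supported in the interior. From now on a prime means $\partial_r$. For a circular metric
\[
q=\Lambda^2dr^2+R^2(d\phi+C\,dr)^2
\]
the functions $\Lambda,R,C$ are the barred variables of \cite{kmsu}. With $y=R'/\Lambda$, the constraints (\ref{HG}) reduce to
\begin{gather*}
H^G=-\tfrac12P_\Lambda P_R+\frac{\Lambda P_C^2}{2R^3}+2y'+2\lambda\Lambda R,\\
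H^G_r=R'P_R-\Lambda P_\Lambda'-CP_C',\qquad H_\phi^G=-P_C' .
\end{gather*}
For mass $m$ and angular momentum $j$, define
\begin{equation}
\begin{gathered}
s=2\Lambda Q-2R'\ln|y+Q|+jC,\qquad Q=\pm\sqrt{y^2-F},\\
F=1-2m-\lambda R^2+\frac{j^2}{4R^2},
\end{gathered}
\label{s}
\end{equation}
on the set where $Q^2>0$ and $y+Q\ne0$. The derivatives of $\int s\,dr$ are
\[
P_\Lambda=2Q,\qquad P_R=\frac{2y'-\Lambda\,dF/dR}{Q},\qquad P_C=j,
\]
and they satisfy the three constraints. Apart from numerical factors and end point terms in the phase, $\exp i\int s$ is the solution of \cite{kmsu} with Hankel index $\nu=1/2$. The other indices belong there to an extra ordering factor that depends on $j$ and $m$.

For circular fields put $T'=\Lambda v$. Then $\sqrt q\,\cR=-2y'$ and $\sqrt q\,\Delta T=(Rv)'$. A primitive of $g(v^2)$ with respect to $v$ is $vg+2v-2\,{\rm arsinh}\,v$. Integration by parts in (\ref{B}) therefore gives
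\begin{equation}
B=2\int dr\,d\phi\;R'\,{\rm arsinh}\,(T'/\Lambda).
\label{Bcirc}
\end{equation}
The functional $\int s$ is independent of $T$ and solves the vacuum constraints, so it solves $\cH=0$. By (\ref{classical}),
\[
S_1[h,T]=\int dr\,\big[\,s-2R'\,{\rm arsinh}\,(T'/\Lambda)\,\big]
\]
satisfies $\tilde P+2\sqrt h(\lambda-\det p)=0$ for fields that depend on $r$ alone.

Now let $q$ and $T$ depend on both coordinates. We define $\Lambda,R,C$ by
\[
h=(\Lambda^2+T'^2)\,dr^2+R^2(d\phi+C\,dr)^2
\]
and work on the open set where $\Lambda^2>0$ and $s$ is defined. Neither $S_1$ nor (\ref{classical}) contains a $\phi$ derivative. Hence $\int d\phi\,S_1$ satisfies the same equation on each line $\phi={\rm const}$, even if $j$ and $m$ depend on $\phi$. By (\ref{exp}) its exponential solves (\ref{ultra}).

{\it Thus, for arbitrary smooth functions $j(\phi)$ and $m(\phi)$,}
\begin{equation}
\Psi_{j,m}=\exp i\Big(B+\int dr\,d\phi\,\big[\,s-2R'\,{\rm arsinh}\,(T'/\Lambda)\,\big]\Big)
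\label{lift}
\end{equation}
{\it solves the unreduced equation (\ref{wdw}), where $B$ is the full phase (\ref{B}).} For constant $j,m$ and circular fields, (\ref{Bcirc}) cancels all dependence on $T$, and $\Psi_{j,m}$ is exactly the vacuum wave function $\exp i\int s$.

\bigskip\noindent
{\bf Step 5: Necessity of the reference fields}

\smallskip\noindent
Suppose that a multilocal functional $\Psi=f(I[q])$, with $I=(I_1,\dots,I_n)$, is nonzero on an open set of metrics and satisfies $\hat H^G\Psi=\hat H_a^G\Psi=0$ there. The densities may depend explicitly on $x$. We first deduce that the classical constraints have a local Hamilton--Jacobi solution, and then show that none exists.

Let $V(q)\subset{\mathbb R}^n$ be the span of the vectors $\delta I/\delta q_{ab}(x)$ over all $x,a,b$. Choose $q_0$ in the open set for which $V=V(q_0)$ has maximal dimension. The vectors at finitely many points span $V$, and so do those at nearby points. We can therefore find a disc $O$ and open sets $O_1,O_2$, with pairwise disjoint closures, such that $O_1$ and $O_2$ each supply a spanning set.

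If $q$ is near $q_0$ and equals $q_0$ on $O_2$, then $V(q)\supset V$, and so $V(q)=V$ by maximality. For such metrics $I[q]$ stays in $I[q_0]+V$. We restrict $f$ to this affine space.

Let $w$ be a small variation supported in $O$, and let $x\in O$. Evaluate the three constraints (\ref{HG}) at $x$ for the metric $q_0+w$ and the momentum $\delta(k\cdot I)/\delta q$. This gives three polynomials $\Pi_{w,x}(k)$ in $k\in V^*$, and the quantum constraints at $x$ read $\Pi_{w,x}(-i\partial)f=0$. Further variations supported in $O_1$ leave the polynomials unchanged. By the implicit function theorem they move $I[q]$ over a neighbourhood of $I[q_0]$ in $I[q_0]+V$. Hence $\Pi_{w,x}(-i\partial)f=0$ near $I[q_0]$.

If these polynomials had no common complex zero, Hilbert's Nullstellensatz would express $1$ as a finite combination of them with polynomial coefficients. That would force $f(I[q_0])=0$. So there is a common zero $k$. The momentum $\pi^{ab}=\delta(k\cdot I)/\delta q_{ab}$ then satisfies $H^G=H^G_a=0$ identically on an open set of jets of the metric.

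Let $N$ be the highest order of derivative of $q$ on which $\pi^{ab}$ depends on this set. We have $N\ge1$, since $2\det\pi=2\lambda-\cR$ depends on second derivatives. Restrict to the open subset where the order $N$ symbol $\Theta^{ab,cd}(\xi)$ of the linearization of $\pi^{ab}$ is nonzero. This linearization is a second variation, so $\Theta^{ab,cd}=(-1)^N\Theta^{cd,ab}$. The terms of order $N+1$ in the linearized momentum constraint give $\xi_b\Theta^{ab,cd}=0$. In two dimensions these two facts imply
\[
\Theta^{ab,cd}=\theta(\xi)\,\tilde\xi^a\tilde\xi^b\tilde\xi^c\tilde\xi^d,\qquad
\tilde\xi=(\xi_2,-\xi_1).
\]
Both $\xi_1^4\theta$ and $\xi_2^4\theta$ are polynomials. So $\theta$ is a nonzero polynomial, and $N\ge4$.

The curvature has order two, so the terms of order $N$ in the linearization of $H^G=0$ give $\theta(\xi)\,\pi^{ab}\xi_a\xi_b=0$. Then $\pi^{ab}$ vanishes on the whole open subset, which contradicts $\Theta\ne0$.

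{\it Thus every multilocal solution of the point-split constraints of pure 2+1 gravity on an open set of metrics is zero.}

\section{Summary}

The metric $h$ and the phase $B$ of Eqs.~(\ref{h}) and (\ref{B}) turn the unreduced Wheeler--DeWitt equation of 2+1 gravity with dust into the ultralocal equation (\ref{ultra}). With $\kappa,\sigma,u$ as in (\ref{u}), we obtained the exact wave functionals
\begin{align}
\Psi_A&=\exp i\Big(B+\int
\frac{A^{ab}h_{ab}+2\kappa\sigma(\det A-\lambda)\sqrt h}{\kappa^2-\sigma^2\det A}\Big),
\label{final1}\\
\Psi_{\cF_0}&=\exp i\Big(B-2\int\frac{\dot u}{u}\sqrt h\Big)\,
\sum_{k=0}^{n-1}\frac{i^k}{k!}\,\big(\hat L[\sigma/u]^k\cF_0\big)[h/u^2].
\label{final2}
\end{align}
They involve no symmetry assumption, choice of slicing, truncation or functional integration.

For $\im A>0$ the first family is bounded and globally smooth, and its initial values span a dense set in the sense of Step 2. The second family solves the initial value problem for polynomial data, and it gives states of irrotational dust whenever $\cF_0$ is invariant. Both are the unique multilocal solutions analytic in the dust time with their initial values. A third family, Eq.~(\ref{lift}), extends the $\nu=1/2$ solutions of \cite{kmsu} to metrics without symmetry and replaces their two constants by two free functions. All three solve the same linear equation, so they can be superposed.

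These results concern the point-split constraints, and we have not constructed an inner product on the solutions. For pure gravity without symmetry, Step 5 shows that solutions must be sought outside the multilocal class.

\end{document}
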